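# Complete two-magnon Raman vertex and resonant line shape of a spin density wave antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete two-magnon Raman vertex of the half-filled square-lattice Hubbard model in the spin density wave (SDW) theory, for arbitrary $U/t$ and photon frequency. It has no $A_{2g}$ component. When the incoming photon approaches the gap $2\Delta$, the $B_{1g}$ vertex diverges as an inverse square root, with a coefficient that we obtain in elementary functions for every $U/t$. For $U\gg t$ we sum the final-state interaction without projecting the vertex onto a $d$-wave form factor. The $B_{1g}$ intensity then splits exactly into a $d$-wave term and a positive term that is independent of the interaction. The latter is singular at the Raman shift $4J$, so a high-energy feature appears even where a triple resonance is impossible. It also makes the two-magnon peak height diverge at both the incoming and the outgoing resonance as the damping vanishes. The outgoing one had been predicted to stay finite.

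## I. Introduction

The Raman spectra of undoped cuprates contain a strong two-magnon line in $B_{1g}$ geometry. It has a shoulder on its high-energy side, and its height and shape change with the laser frequency [1,2]. The peak position is explained by the Loudon-Fleury coupling [3,4]

$$H_{LF}\propto\sum_{\langle jl\rangle}(\mathbf e_i\cdot\mathbf r_{jl})(\mathbf e_f\cdot\mathbf r_{jl})\,\mathbf S_j\cdot\mathbf S_l \tag{1}$$

together with the attraction between the two magnons [5,6]. The experiments, however, use photons close to the insulating gap, where Eq. (1) does not apply.

Chubukov and Frenkel [7] treated this regime in the SDW state at $U\gg t$. They singled out a "triple resonance" term whose three energy denominators can vanish together. Schönfeld, Kampf and Müller-Hartmann [8] projected this term onto $\cos q_x-\cos q_y$. Their intensity is the squared projection times a Loudon-Fleury profile, and it shows a shoulder. Morr and Chubukov [9] kept the momentum dependence of the same term. They summed the magnon ladder numerically and used a factorized form in their analytic work. They found maxima of the peak height near $2\Delta+3J$ and $2\Delta+8J$, and concluded that the first stays finite without damping. Other studies have used small clusters [10], modified spin operators [11] or ring exchange [12]. Recent theories of photon-magnon coupling still start from vertices of Loudon-Fleury type [13].

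We remove the restriction to one resonant term and the $d$-wave projection. For the vertex we also remove the restriction to large $U$. The main results are:

- the complete vertex, Eq. (14), and its $A_{2g}$ selection rule, Eq. (15);
- closed forms at the two gap edges, Eqs. (25) and (27);
- the decomposition of the line shape, Eq. (19), with its consequences (28) and (29).

They hold within the SDW theory with magnons from the random phase approximation (RPA), which is the framework of Refs. [7–9].

Chapters II and III set up the SDW state and the scattering amplitude. The vertex is derived in chapter IV and the magnon interaction is summed in chapter V. Chapters VI and VII treat non-resonant and resonant scattering, and chapter VIII discusses the results. Some of the algebra is given in the appendix.

## II. The spin density wave state

We consider the model

$$H=\sum_{\mathbf k\sigma}\varepsilon_{\mathbf k}c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}+U\sum_j n_{j\uparrow}n_{j\downarrow},\qquad \varepsilon_{\mathbf k}=-4t\gamma_{\mathbf k}, \tag{2}$$

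at half filling and zero temperature. Here $\gamma_{\mathbf k}=(\cos k_x+\cos k_y)/2$, and we also use $\gamma^d_{\mathbf k}=(\cos k_x-\cos k_y)/2$. Brackets $\langle\dots\rangle$ denote the average over the fermion momentum $\mathbf k$. The average over the magnon momentum $\mathbf q$ in the magnetic zone is $\langle\dots\rangle_q$. A prime marks a quantity taken at $\mathbf k'=\mathbf k+\mathbf q$.

In the Hartree-Fock approximation the electrons feel a field $\boldsymbol\phi_j\cdot\boldsymbol\sigma$ with $\boldsymbol\phi_j=-U\mathbf m_j$, where $\mathbf m_j$ is the mean spin. In the Néel state $\phi^z=\pm\Delta$ on the sublattices $A$ and $B$. We order the two amplitudes as $(A,B)$ for spin up and $(B,A)$ for spin down. Both spins then have the Hamiltonian and eigenvectors

$$h=\varepsilon\rho_x+\Delta\rho_z,\qquad |-\rangle=\left(-\sin\tfrac\theta2,\cos\tfrac\theta2\right),\qquad |+\rangle=\left(\cos\tfrac\theta2,\sin\tfrac\theta2\right). \tag{3}$$

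The $\rho$'s are Pauli matrices, and the energies are $\mp E$ with $E=\sqrt{\varepsilon^2+\Delta^2}$. We write $c=\cos\theta=\Delta/E$, $s=\sin\theta=\varepsilon/E$ and $S=E+E'$. The gap equation is $1/U=\langle1/2E\rangle$.

Take a transverse field $\phi^x+i\phi^y$ with wave vector $\mathbf q$ and real sublattice amplitudes $\xi_A,\xi_B$. It transfers an up electron at $\mathbf k$ to a down electron at $\mathbf k'$ through the matrix $\Xi=\begin{pmatrix}0&\xi_B\\ \xi_A&0\end{pmatrix}$. For a spinor $\psi=(a,b)$ with orthogonal partner $\psi_\perp=(b^*,-a^*)$,

$$\langle\psi'_\perp|\Xi|\psi\rangle=\xi_Bbb'-\xi_Aaa',\qquad \langle\psi'|\Xi|\psi_\perp\rangle=(\xi_Abb'-\xi_Baa')^*. \tag{4}$$

Let $\tau$ denote time. The magnon operators $\alpha_{\mathbf q}$ and $\beta^\dagger_{-\mathbf q}$ carry the fields $(\xi_A,\xi_B)=2\Delta(-v,u)e^{-i\Omega\tau}$ and $2\Delta(u,-v)e^{i\Omega\tau}$. Define the symmetric bilinear forms

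$$X(\psi,\psi')=u\,aa'+v\,bb',\qquad Y(\psi,\psi')=u\,bb'+v\,aa'. \tag{5}$$

The two matrix elements (4) are then $2\Delta Y$ and $-2\Delta X^*$ for $\alpha$. For $\beta^\dagger$ they are $-2\Delta X$ and $2\Delta Y^*$.

Let $X_0,Y_0$ be the forms (5) evaluated on the valence states. The RPA equation [14] and the normalization of the magnon read

$$\frac{\partial}{\partial(u,v)}\left[\frac{u^2+v^2}{U}-\Big\langle\frac{Y_0^2}{S-\Omega}+\frac{X_0^2}{S+\Omega}\Big\rangle\right]=0,\qquad 4\Delta^2\Big\langle\frac{Y_0^2}{(S-\Omega)^2}-\frac{X_0^2}{(S+\Omega)^2}\Big\rangle=1 . \tag{6}$$

They fix $\Omega$, $u$ and $v$ for any $U/t$. We consider magnons with $0<\Omega<\Delta$. For $U\gg t$, with $J=4t^2/U$, one has $2\Delta=U$, $E=\Delta+4J\gamma_{\mathbf k}^2$ and

$$\Omega_{\mathbf q}=2J\sqrt{1-\gamma_{\mathbf q}^2},\qquad u^2-v^2=1,\qquad u^2+v^2=\frac{2J}{\Omega_{\mathbf q}},\qquad 2uv=\frac{2J\gamma_{\mathbf q}}{\Omega_{\mathbf q}}. \tag{7}$$

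## III. Two-magnon Raman scattering

Light enters through $\varepsilon_{\mathbf k}\to\varepsilon_{\mathbf k+\mathbf A(\tau)}$. We need the response to the product of the components $\mathbf e_1e^{-i\omega_1\tau}$ and $\mathbf e_2e^{-i\omega_2\tau}$ of $\mathbf A$. Here $\mathbf e_1=\mathbf e_i$, $\mathbf e_2=\mathbf e_f^*$, $\omega_1=\omega_i$ and $\omega_2=-\omega_f$. By bilinearity it suffices to take real polarizations. The Raman shift is $\omega=\omega_i-\omega_f$, and we set $\omega_m=(\omega_i+\omega_f)/2$.

The vertex $M$ is the coefficient of $\alpha^\dagger_{\mathbf q}\beta^\dagger_{-\mathbf q}$ in the effective Hamiltonian at $\omega=2\Omega$. For free magnons the intensity is, up to the usual photon factors,

$$I_0(\omega)=\big\langle|M|^2\,\delta(\omega-2\Omega_{\mathbf q})\big\rangle_q . \tag{8}$$

The RPA is linearized time-dependent Hartree-Fock theory. We therefore let the light drive the collinear state, and linearize in the transverse field about the driven state. The kernel of the magnon equation acquires a term bilinear in the two photon amplitudes. Its matrix element between the $\beta^\dagger$ and $\alpha$ wave functions is $M$.

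This construction contains all fermion loops with two photon and two magnon legs, including the diamagnetic ones, and the exchange of the amplitude mode. Nothing else contributes at this order, for three reasons:

1. The driven state is invariant under a one-site translation combined with spin reversal. Its only self-consistent variable is therefore $\Delta(\tau)$.
2. Conservation of $S^z$ forbids linear mixing of the transverse field with charge or longitudinal fields.
3. The kernel has no term linear in $\mathbf A$, as shown below.

We calculate $M$ below the gap and continue it by $\omega_{i,f}\to\omega_{i,f}+i\Gamma$. Here $\Gamma$ is infinitesimal, or it is a constant damping as in Refs. [8,9].

## IV. The vertex function

Each occupied state evolves as a driven two-level system. Keeping the Fourier components that we need, we write

$$\psi(\tau)=e^{iE\tau}\Big[\psi_0+\psi_1e^{-i\omega_1\tau}+\psi_2e^{-i\omega_2\tau}+\psi_{12}e^{-i\omega\tau}\Big], \tag{9}$$

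with $\psi_0=|-\rangle$ and $\psi_n=p_n|-\rangle+r_n|+\rangle$ for $n=1,2,12$. Let $w_{1,2}=\mathbf e_{1,2}\cdot\nabla\varepsilon$ and $w_{12}=(\mathbf e_1\cdot\nabla)(\mathbf e_2\cdot\nabla)\varepsilon$.

By inversion symmetry the gap has no first-order modulation. We call its second-order modulation $\Delta_{12}e^{-i\omega\tau}$. In the band basis $\rho_x\to c\rho_x+s\rho_z$ and $\rho_z\to c\rho_z-s\rho_x$. The Schrödinger equation then gives

$$\begin{aligned}
p_n&=-\frac{sw_n}{\omega_n},\qquad r_n=\frac{cw_n}{\omega_n-2E}\qquad(n=1,2),\\
\omega\,p_{12}&=w_1(cr_2-sp_2)+w_2(cr_1-sp_1)-sw_{12}-c\Delta_{12},\\
(\omega-2E)\,r_{12}&=w_1(sr_2+cp_2)+w_2(sr_1+cp_1)+cw_{12}-s\Delta_{12}.
\end{aligned} \tag{10}$$

A bar will denote the reversal of all photon frequencies. Barred coefficients are the Fourier coefficients of the complex conjugate function. The condition $\Delta(\tau)=-(U/2)\langle\psi^\dagger\rho_z\psi\rangle$ gives

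$$\Delta_{12}=\frac U2\Big\langle-2c\,(r_1\bar r_2+r_2\bar r_1)+s\,(r_{12}+\bar r_{12}+\bar p_1r_2+\bar p_2r_1+p_1\bar r_2+p_2\bar r_1)\Big\rangle . \tag{11}$$

This equation is linear in $\Delta_{12}=\bar\Delta_{12}$. By the gap equation the total coefficient of $\Delta_{12}$ is $(U/2)\langle(4\Delta^2-\omega^2)/[E(4E^2-\omega^2)]\rangle$, which is positive. Square symmetry makes $\Delta_{12}$ proportional to $\mathbf e_1\cdot\mathbf e_2$.

The function $X(\tau)=X(\psi(\tau),\psi'(\tau))$ is $e^{iS\tau}$ times a series with the coefficients $X_0$ and

$$\begin{aligned}
X_n&=X(\psi_n,\psi_0')+X(\psi_0,\psi_n')\qquad(n=1,2),\\
X_{12}&=X(\psi_{12},\psi_0')+X(\psi_0,\psi_{12}')+X(\psi_1,\psi_2')+X(\psi_2,\psi_1').
\end{aligned} \tag{12}$$

The same holds for $Y$. The empty driven states are $\psi_\perp(\tau)$, so Eq. (4) applies at every time. By the Kubo formula, the $\beta^\dagger$ field induces a spin polarization whose overlap with the $\alpha$ wave function is

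$$4i\Delta^2\int_{-\infty}^\tau d\tau_1\,e^{i\Omega\tau_1}\big\langle Y^*(\tau)X(\tau_1)-X(\tau)Y^*(\tau_1)\big\rangle . \tag{13}$$

The substitution $\mathbf k\to-\mathbf k-\mathbf q$ exchanges the two fermion lines and reverses $\mathbf A$. The matrix elements (4) are symmetric in the two lines. Hence all terms linear in $\mathbf A$ vanish, for any transverse field.

At second order, take the component of $X$ with frequency $\nu$ and that of $Y^*$ with frequency $2\Omega-\nu$. Each of the two terms in (13) then gives the factor $4\Delta^2/(S+\Omega-\nu)$. Summing over $\nu=\omega_1,\omega_2,\omega,0$ yields

$$\boxed{M=8\Delta^2\Big\langle\frac{\bar Y_2X_1}{S-\omega_m}+\frac{\bar Y_1X_2}{S+\omega_m}+\frac{Y_0X_{12}}{S-\Omega}+\frac{\bar Y_{12}X_0}{S+\Omega}\Big\rangle .} \tag{14}$$

No expansion in $t/U$ has been made. The expression is invariant under exchange of the two photons, $(\mathbf e_i,\omega_i)\leftrightarrow(\mathbf e_f,\omega_f)$, combined with $\Omega\to-\Omega$ and $u\leftrightarrow v$. We call this property reciprocity.

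Equation (14) also implies a selection rule. Only the terms $\langle w_1w_2'F\rangle$ and $\langle w_1'w_2F\rangle$ can have a part antisymmetric in the polarizations. Here $F(\varepsilon,\varepsilon')$ is smooth for $\Gamma>0$. Choose $G(\varepsilon,\varepsilon')$ with $\partial G/\partial\varepsilon=F$. The antisymmetric part is proportional to

$$\big\langle(\partial_x\varepsilon\,\partial_y\varepsilon'-\partial_y\varepsilon\,\partial_x\varepsilon')F\big\rangle=\big\langle\partial_x(G\,\partial_y\varepsilon')-\partial_y(G\,\partial_x\varepsilon')\big\rangle=0 . \tag{15}$$

Thus **the $A_{2g}$ vertex vanishes for every $\mathbf q$, every $U/t$ and every photon frequency.** The crossed geometry $\mathbf e_{1,2}=(1,\pm1)/\sqrt2$ is therefore purely $B_{1g}$.

## V. Magnon-magnon interaction

In this chapter $U\gg t$. We use the number-conserving quartic interaction of spin wave theory [5,6]. Its $B_{1g}$ part is

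$$V=-4J\sum_{n=1,2}|f_n\rangle\langle f_n|,\qquad f_1=u^2\gamma^d_{\mathbf q},\qquad f_2=v^2\gamma^d_{\mathbf q}, \tag{16}$$

with the scalar product $\langle\dots\rangle_q$.

Let $\Psi(\mathbf q)$ be the $B_{1g}$ amplitude for creating a pair before it rescatters. It equals $M$ on the shell $2\Omega_{\mathbf q}=\omega$, and it is given in chapter VII for all $\mathbf q$. The intensity is $I=\langle\Psi|\delta(\omega-2\Omega-V)|\Psi\rangle$.

Put $G_0=(\omega-2\Omega_{\mathbf q}+i0)^{-1}$. Since $V$ is Hermitian, $I$ equals the free intensity of the amplitude $(1-VG_0)^{-1}\Psi$. For the separable kernel (16) this gives

$$I(\omega)=\big\langle|\Psi-y_1f_1-y_2f_2|^2\,\delta(\omega-2\Omega_{\mathbf q})\big\rangle_q,\qquad y=4J(1+4JL)^{-1}B, \tag{17}$$

where $L_{mn}=\langle f_mG_0f_n\rangle_q$ and $B_m=\langle f_mG_0\Psi\rangle_q$.

The shell has $\gamma_{\mathbf q}=\gamma\equiv\sqrt{1-(\omega/4J)^2}$, and we label its points by $x=\gamma^d_{\mathbf q}$. Using $\cos q_{x,y}=\gamma\pm x$, we find for a function $F(x)$

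$$[F]\equiv\big\langle F\,\delta(\omega-2\Omega_{\mathbf q})\big\rangle_q=\frac{\omega}{4\pi^2J^2\gamma}\int_{-(1-\gamma)}^{1-\gamma}\frac{F(x)\,dx}{\sqrt{\big((1-\gamma)^2-x^2\big)\big((1+\gamma)^2-x^2\big)}} . \tag{18}$$

On the shell $u$ and $v$ are constant, so rescattering changes $\Psi$ only by a multiple of $x$. With $g=[x\Psi]/[x^2]$ we obtain

$$\boxed{I=I_\perp+\big|g-y_1u^2-y_2v^2\big|^2\,[x^2],\qquad I_\perp=\min_{g'}\big[\,|\Psi-g'x|^2\,\big].} \tag{19}$$

The term $I_\perp$ does not depend on the interaction, and $I\ge I_\perp$. This remains true for any kernel of the form $\gamma^d_{\mathbf q}\gamma^d_{\mathbf p}K(\gamma_{\mathbf q},\gamma_{\mathbf p})$, including the simpler kernel of Ref. [9]. A projection of the vertex onto $\gamma^d_{\mathbf q}$ sets $I_\perp$ to zero.

## VI. Non-resonant scattering

For $U\gg t$ and $U-\omega_i\gg t$, Eq. (14) reduces to (see the appendix)

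$$M=8t^2U\left(\frac1{U^2-\omega_i^2}-\frac1{U^2}\right)\Big[(u^2+v^2)C_{\mathbf q}-2uv\,C_0\Big], \tag{20}$$

where $C_{\mathbf q}=\sum_\mu e_{1\mu}e_{2\mu}\cos q_\mu$. The square bracket is the Loudon-Fleury form factor. It vanishes in $A_{1g}$ and $B_{2g}$. In $B_{1g}$ it is proportional to $\gamma^d_{\mathbf q}$, so $I_\perp=0$.

The first term in the round bracket agrees with Eq. (35) of the second paper of Ref. [7]. The second comes from the diamagnetic coupling, which Refs. [7,8] omit. It makes $M$ vanish for a static vector potential, as gauge invariance requires. The sum agrees with the known light-induced change of the exchange constant [15]. Equation (20) thus checks both the structure and the normalization of Eq. (14).

## VII. Resonant Raman scattering

We use the abbreviations

$$D_{i,f}=\omega_{i,f}+i\Gamma-2E,\qquad D_m=\omega_i+i\Gamma-\Omega_{\mathbf q}-S,\qquad \eta_{i,f}=2\Delta-\omega_{i,f}-i\Gamma .$$

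*The vertex at strong coupling.* Let $U\gg t$, with the $D$'s of order $J$. The appendix shows that $M=\Psi+O(U)$, where

$$\Psi=4\Big\langle\frac{w_1\Phi}{D_iD_m}\Big(\frac{w_2'\Phi}{D_f'}+\frac{w_2\Phi'}{D_f}\Big)\Big\rangle,\qquad \Phi=u\varepsilon'-v\varepsilon,\quad\Phi'=u\varepsilon-v\varepsilon' . \tag{21}$$

Both terms are of order $U^2/J$. The first is the triple resonance term of Refs. [7,9]. The second has both photons on the same fermion line.

Equation (21) describes the creation of a particle-hole pair, two successive magnon emissions, and recombination. The magnon interaction acts only after the second emission. On an exact two-magnon eigenstate of energy $\omega$, the last denominator is $\omega_i+i\Gamma-\omega-2E=D_f$. Hence Eq. (21), with $\omega$ and $\Omega_{\mathbf q}$ independent, is the amplitude required in Eq. (17). The same off-shell denominators appear in Ref. [9].

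*The incoming edge for arbitrary $U/t$.* Return to Eq. (14) with $\mathbf e_1\cdot\mathbf e_2=0$, so that $\Delta_{12}=0$. As $\eta_i\to0$, the only small denominators are those of $r_1$ and $r_1'$. They contribute equally.

Apart from a smooth factor, $D_i$ equals $\varepsilon^2+\mu^2$, with $\mu^2=\Delta^2-(\omega_i+i\Gamma)^2/4\simeq\Delta\eta_i$ and $\mathrm{Re}\,\mu>0$. For any smooth periodic function $n(\mathbf k)$, integration by parts gives

$$\Big\langle\frac{w_1n}{\varepsilon^2+\mu^2}\Big\rangle=-\frac1\mu\Big\langle(\mathbf e_1\cdot\nabla n)\arctan\frac\varepsilon\mu\Big\rangle=\frac\pi\mu\big\langle w_1n\,\delta(\varepsilon)\big\rangle+O(\ln^2|\mu|). \tag{22}$$

In the last step we used $\arctan(\varepsilon/\mu)=\frac\pi2\,\mathrm{sgn}\,\varepsilon-\arctan(\mu/\varepsilon)$. The error estimate follows because the density of states is $O(\ln1/|\varepsilon|)$.

The coefficient of $r_1$ at $\varepsilon=0$ is calculated in the appendix. With $\kappa^2=\Omega(2\Delta-\Omega)$ it gives

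$$M=-8\pi\Delta^2\sqrt{\frac\Delta{\eta_i}}\;\Big\langle\delta(\varepsilon)\,w_1\Big[u^2w_2'\frac{\varepsilon'^2-\Omega^2}{(\varepsilon'^2+\kappa^2)^2}+\frac{uv\,w_2}{\varepsilon'^2+\kappa^2}\Big]\Big\rangle+O(\ln^2|\eta_i|). \tag{23}$$

For $B_{1g}$ introduce $k_\pm=(k_x\pm k_y)/2$, and likewise $q_\pm$. Then

$$\varepsilon=-4t\cos k_+\cos k_-,\qquad w_{1,2}=\partial_\pm\varepsilon/\sqrt2,\qquad \gamma^d_{\mathbf q}=-\sin q_+\sin q_- .$$

Since $w_1w_2\propto\varepsilon$, the second term of (23) drops out.

We average over the cell $0<k_+<\pi$, $|k_-|<\pi/2$, in which $\delta(\varepsilon)\,\partial_+\varepsilon=\delta(k_+-\pi/2)$. On this line $\varepsilon'=4t\sin q_+\cos(k_-+q_-)$, with the end values $\mp4t\gamma^d_{\mathbf q}$. The factor $w_2'$ makes the remaining integrand a total derivative. For any even function $f$,

$$\big\langle\delta(\varepsilon)\,w_1w_2'f(\varepsilon')\big\rangle=\frac1{\pi^2}\int_0^{4t\gamma^d_{\mathbf q}}f(y)\,dy . \tag{24}$$

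Performing this integral in (23), we obtain for every $U/t$

$$\boxed{M_{B_{1g}}=-\frac{8\Delta^2u^2\Omega}{\pi\kappa^3}\sqrt{\frac\Delta{\eta_i}}\left[(\Delta-\Omega)\arctan z-\frac{\Delta z}{1+z^2}\right]+O(\ln^2|\eta_i|),\qquad z=\frac{4t\gamma^d_{\mathbf q}}{\kappa}.} \tag{25}$$

*The line shape at the incoming edge.* For $U\gg t$ the same steps apply to the off-shell amplitude (21). Now $f=8\Delta^2u^2y^2/[(y^2+\omega\Delta)(y^2+2\Omega_{\mathbf q}\Delta)]$, and

$$\Psi\simeq-\frac{2U^2u^2}{\pi\sqrt{\eta_i}}\;\frac{\mathcal A(\omega)-\mathcal A(2\Omega_{\mathbf q})}{\omega-2\Omega_{\mathbf q}},\qquad \mathcal A(\nu)=\sqrt\nu\,\arctan\Big(\gamma^d_{\mathbf q}\sqrt{8J/\nu}\Big). \tag{26}$$

For $\mathrm{Re}\,\eta_i\ge0$ the limit $\eta_i\to0$ may be taken under the integrals in Eq. (17). Indeed $\sqrt{\eta_i}\,\Psi$ is uniformly bounded, because $|D_f|\ge\omega$, $|D_m|\ge\Omega_{\mathbf q}$, and $\Phi^2,\Phi'^2=O(\Omega_{\mathbf q})$. Near the shell the $\mathbf q$ derivatives converge too, which controls the principal values. Equations (17) and (26) therefore give the limiting resonant line shape, including final-state interactions and with no damping parameter.

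On the shell, (26) is proportional to $\arctan z-z/(1+z^2)$ with $z=x\sqrt{8J/\omega}$. This function starts as $x^3$, so it is far from the $d$-wave form. Hence $I_\perp>0$, and $I\propto1/|\eta_i|$ for $0<\omega<4J$.

*The outgoing edge.* By reciprocity, the limit $\eta_f\to0$ gives

$$M_{B_{1g}}=-\frac{8\Delta^2v^2\Omega}{\pi\chi^3}\sqrt{\frac\Delta{\eta_f}}\left[\frac{\Delta\zeta}{1-\zeta^2}-(\Delta+\Omega)\,\mathrm{artanh}\,\zeta\right]+O(\ln^2|\eta_f|), \tag{27}$$

where $\chi^2=\Omega(2\Delta+\Omega)$ and $\zeta=4t\gamma^d_{\mathbf q}/\chi$. Here $D_i$ and $D_m$ can also vanish, so two conditions are needed:

(i) $4t|\sin q_\pm|<\chi$;

(ii) the zeros of $D_i$ and $D_m$ are not stationary points in $\mathbf k$.

When one fermion line is at the edge, the band energy $|\varepsilon|$ on the other is at most $4t\max|\sin q_\pm|$. Condition (i) therefore keeps the zeros of $D_i$ and $D_m$ off the edge and prevents them from vanishing together. By (ii), each of them then adds only a bounded term, even for $\Gamma\to0$.

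For $U\gg t$ and $0<\omega<16J/5$, both conditions hold on an arc of the shell around the $q_x$ axis (see the appendix). On this arc $v\neq0$, and the bracket in (27) is not linear in $x$. Restricting the integral in $I_\perp$ to the arc, we find for small $|\eta_f|$

$$I(\omega)\ \ge\ I_\perp(\omega)\ \ge\ \frac{C(\omega)}{|\omega_f-2\Delta+i\Gamma|},\qquad C(\omega)>0 . \tag{28}$$

This range includes the two-magnon peak at $\omega\approx2.8J$.

*The top of the two-magnon band.* Now take $U\gg t$ and any laser frequency, with $\Gamma>0$ or $\omega_i<2\Delta$. Near the zone boundary $\Psi$ is a smooth function of $\gamma$ and $x$, odd in $x$. As $\omega\to4J$ we have $\gamma\to0$, and the weight in the integral (18) tends to $1/(1-x^2)$.

Choose $g'$ in (19) so that $\Psi-g'x$ vanishes at the end points. By dominated convergence, the integral then tends to the number $W$ defined below. By Fatou's lemma no other choice does better, since any limit $g'\neq\Psi(1)$ makes the integral diverge. Therefore

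$$\boxed{I\ge I_\perp\simeq\frac{4W}{\pi^2\sqrt{16J^2-\omega^2}},\qquad W=\int_{-1}^1\frac{|\Psi(x)-x\Psi(1)|^2}{1-x^2}\,dx,} \tag{29}$$

where $\Psi(x)$ is taken on the zone boundary at $\omega=4J$.

At the incoming edge, $W$ follows from Eq. (26). At large detuning, $|\eta_i|\gg J$, an expansion of (21) gives (see the appendix)

$$\Psi\simeq-\frac{16t^4x}{\eta_i^3},\qquad \Psi(x)-x\Psi(1)\simeq\frac{32Jt^4}{\eta_i^4}\,x(1-x^2),\qquad W\simeq\frac4{15}\,\frac{(32Jt^4)^2}{|\eta_i|^8}. \tag{30}$$

At fixed $x$, the difference $\Psi(x)-x\Psi(1)$ is analytic in $\omega_i+i\Gamma$. This holds in the upper half plane and on the real axis below the gap. By (30) the difference is not identically zero. Hence **$W>0$ for all laser frequencies and dampings in this domain, except possibly at isolated points.**

## VIII. Discussion

*(a) High-energy structure.* In Loudon-Fleury theory the magnon interaction removes the density-of-states singularity at $4J$. Equation (29) shows that this cancellation requires a vertex exactly proportional to $\gamma^d_{\mathbf q}$ on the zone boundary. The resonant vertex does not have that form, and the singularity survives. Any magnon damping or zone-boundary dispersion will round it.

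A two-component spectrum was anticipated in Ref. [7], and Refs. [7,8] attributed its upper component to the triple resonance. The feature (29) has a different origin. It is present for $\omega_i<2\Delta$, where no fermion denominator can vanish, and carrier damping does not remove it. It is also the part of the spectrum that a $d$-wave projection discards.

*(b) Resonance profile.* At $\omega_i=2\Delta+2.8J$ the peak height grows at least as $1/\Gamma$, by Eq. (28). For nearest-neighbour hopping this corrects the conclusion of Ref. [9] that the lower maximum stays finite without damping. The leading $B_{1g}$ edge term comes entirely from the diagram retained there, so the additional diagrams are not the cause. The outgoing edge carries the factor $v^2=(4J/\omega-1)/2$, which is small near the zone boundary. The incoming edge carries $u^2\ge1$.

No enhancement at $\omega_i=2\Delta$ is seen in the experiments reviewed in Ref. [9]. By Eq. (25), the undamped SDW theory cannot explain this absence. The inverse square root comes from the degeneracy of $E$ along the magnetic zone boundary. Chubukov and Frenkel noted the same singularity in the optical conductivity and pointed out that fluctuations lift the degeneracy [7]. Such corrections will also cut off Eqs. (25)–(28). Equations (14), (15) and (19) and the conclusion $W>0$ do not rely on the edge singularity.

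*(c) Selection rule.* Ko, Liu, Ng and Lee [16] showed that the $A_{2g}$ spin chirality term of the square lattice vanishes at order $t^4$. Equation (15) establishes the absence of the $A_{2g}$ two-magnon amplitude to all orders in the hopping, within the RPA and including resonance.

The RPA can be justified by extending the model to many orbitals per site [7]. For the spin-$\frac12$ model it is uncontrolled, here as in Refs. [7–9]. We have treated final-state interactions only for $U\gg t$. We have made no numerical comparison with experiment, and we do not claim that Eq. (29) accounts for the whole measured shoulder.

## IX. Summary and Conclusions

We have obtained the complete two-magnon Raman vertex of the SDW antiferromagnet from the solution of a driven two-level problem. It is valid for any $U/t$, has no $A_{2g}$ part, and contains the Loudon-Fleury and triple resonance vertices in the appropriate limits. At the gap edges its $B_{1g}$ component is an elementary function of $\gamma^d_{\mathbf q}$.

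The departure of this vertex from the $d$-wave form produces a part of the spectrum that magnon interactions cannot change. That part is singular at the top of the two-magnon band. It also makes the peak height diverge at both gap edges in the absence of damping.

## Appendix

*Strong coupling.* For $U\gg t$, Eqs. (3) and (5) give

$$X_0\simeq Y(+,+)\simeq v,\qquad Y_0\simeq X(+,+)\simeq u,\qquad X(+,-)\simeq-\frac\Phi U,\qquad Y(+,-)\simeq\frac{\Phi'}U .$$

The corrections are of order $t^2/U^2$ in the first two relations and $t^3/U^3$ in the last two. With $P=p_{12}+p_{12}'$, the terms of (14) containing $P$ or $\bar P$ are

$$T=8\Delta^2\Big\langle X_0Y_0\,\frac{S(P+\bar P)+\Omega(P-\bar P)}{S^2-\Omega^2}\Big\rangle . \tag{A1}$$

Let $N=r_1\bar r_2+r_2\bar r_1$. Conservation of the norm gives $p_{12}+\bar p_{12}=-N-p_1\bar p_2-p_2\bar p_1$. Moreover, $\Omega(p_{12}-\bar p_{12})$ is the mean of the right side of the second line of (10) and its barred copy.

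In the non-resonant case we keep order $t^2$ and put $\omega_2\simeq-\omega_1$. We need the averages

$$\langle w_1w_2'\rangle=-\langle w_{12}\varepsilon'\rangle=2t^2C_{\mathbf q},$$

and their values at $\mathbf q=0$. The first two terms of (14) are $O(t^4)$. Further, $r_{12}\simeq-w_{12}/U$ and $\Delta_{12}\simeq-U\langle N\rangle-\langle sw_{12}\rangle$. The terms with $N$ and $sw_{12}$ then cancel in (A1), which leaves

$$T=4uv\langle w_1r_2+w_2r_1\rangle=-\frac{16t^2U\,uv\,C_0}{U^2-\omega_i^2}.$$

The rest of $\langle X_{12}\rangle$ is

$$\frac{4t^2uC_{\mathbf q}}{U^2-\omega_i^2}-\frac{4t^2(uC_{\mathbf q}-vC_0)}{U^2}.$$

The rest of $\langle\bar Y_{12}\rangle$ follows by $u\leftrightarrow v$. These two enter $M$ with the factors $2Uu$ and $2Uv$. Adding $T$ gives Eq. (20).

In the resonant case let $\epsilon=J/U$. Then

$$r_1,\ \bar r_2,\ r_{12},\ \bar r_{12}=O(\epsilon^{-1/2}),\qquad s,\ r_2,\ \bar r_1=O(\epsilon^{1/2}),\qquad p_{1,2}=O(\epsilon).$$

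It follows that $N=O(1/\epsilon)$ and $\Delta_{12}=-U\langle N\rangle+O(U)$. The numerator in (A1) is $-U(N+N')-2\Delta_{12}+O(U)$. Its large parts cancel in the average, so $T=O(U)$.

The remaining parts of $X_{12}$ and $\bar Y_{12}$ are $O(1)$ and contribute $O(U)$ to $M$. The second term of (14) is smaller still. In the first term,

$$X_1\simeq-\frac{\Phi r_1+\Phi'r_1'}U,\qquad \bar Y_2\simeq\frac{\Phi'\bar r_2+\Phi\bar r_2'}U,\qquad S-\omega_m=-D_m .$$

The symmetry between the two fermion lines then gives Eq. (21).

*The edge coefficient.* At $\varepsilon=0$ and $\omega_i=2\Delta$ we have $|-\rangle=(0,1)$, $|+\rangle=(1,0)$, $p_{1,2}=0$ and $\bar r_2=-w_2/\omega$. Write $\psi_n'=(a_n',b_n')$. The parts of $X_1$ and $X_{12}$ proportional to $r_1$ are

$$r_1ua_0'\qquad\text{and}\qquad r_1\big(ua_2'+vb_0'w_2/\omega\big).$$

They multiply $\bar Y_2=u\bar b_2'-va_0'w_2/\omega$ and $Y_0=ub_0'$, respectively. Put $\lambda=\Delta-\Omega=\omega_f/2$. Doubling the result to include $r_1'$, we find the coefficient of $r_1$ in (14):

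$$16\Delta^2\left\{u^2\Big[\frac{a_0'\bar b_2'}{E'-\lambda}+\frac{b_0'a_2'}{E'+\lambda}\Big]+\frac{uv\,w_2}{\omega}\Big[\frac{b_0'^2}{E'+\lambda}-\frac{a_0'^2}{E'-\lambda}\Big]\right\}. \tag{A2}$$

From Eq. (10),

$$a_0'\bar b_2'=\frac{w_2'}4\Big[\frac{s'^2}\lambda+\frac{c'(1-c')}{E'-\lambda}\Big],\qquad b_0'a_2'=-\frac{w_2'}4\Big[\frac{s'^2}\lambda+\frac{c'(1+c')}{E'+\lambda}\Big].$$

We also have $E'^2-\lambda^2=\varepsilon'^2+\kappa^2$. The two square brackets in (A2) therefore equal

$$\frac{w_2'(\varepsilon'^2-\Omega^2)}{2(\varepsilon'^2+\kappa^2)^2}\qquad\text{and}\qquad\frac{\Omega}{\varepsilon'^2+\kappa^2}.$$

Together with (22) this gives Eq. (23).

*Conditions at the outgoing edge.* For $U\gg t$ put $\ell=\omega/8J$. Condition (i) reads $\sin^2q_\pm<\ell$. On the $q_x$ axis $\sin^2q_\pm=1-\gamma$. The condition therefore holds near that axis if $\gamma>3/5$, that is, if $\omega<16J/5$.

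The zeros of $D_i$ lie at $\gamma_{\mathbf k}^2=\ell$ and are not stationary. The zeros of $D_m$ lie at $R\equiv\gamma_{\mathbf k}^2+\gamma_{\mathbf k'}^2=\ell$. Reduce $K_\pm=k_\pm+q_\pm/2$ modulo $\pi$ to $[-\pi/2,\pi/2]$. There are three cases.

1. Suppose $|q_\pm|/2<|K_\pm|<(\pi-|q_\pm|)/2$ for one sign. Then $\cos^2k_\pm$ and $\cos^2k_\pm'$ are strictly monotonic in the same direction. Hence $\nabla R\ne0$ wherever $R>0$.
2. Suppose $|K_\pm|\ge(\pi-|q_\pm|)/2$ for one sign. Then $R\le1+\cos2K_\pm\cos q_\pm\le\sin^2q_\pm<\ell$.
3. Otherwise $|K_\pm|\le|q_\pm|/2$ for both signs, and $R\ge2\gamma^2>\ell$.

So $R=\ell$ has no stationary point, which proves (ii).

*Large detuning.* On the zone boundary take $q_+=\pi/2$, so that $u=1$, $v=0$ and $x=-\sin q_-$. The two numerators in (21) are $-128t^4$ times

$$\sin^4k_+\cos k_-\sin k_-'\cos^2k_-'\qquad\text{and}\qquad\sin^2k_+\cos^2k_+\cos^2k_-\sin k_-\cos k_-' .$$

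Their averages, including the prefactor, are $6t^4x$ and $-2t^4x$. This gives the first formula in (30). It also shows that the second term of (21) cancels one third of the triple resonance term.

At the next order in $J/\eta_i$, the first numerator is multiplied by $8J\cdot\frac32(\gamma_{\mathbf k}^2+\gamma_{\mathbf k'}^2)$. The second is multiplied by $8J(\frac52\gamma_{\mathbf k}^2+\frac12\gamma_{\mathbf k'}^2)$. Additional constants only change the term linear in $x$.

A third harmonic in $q_-$ arises only from $\gamma_{\mathbf k}^2$ in the first product and from $\gamma_{\mathbf k'}^2$ in the second. The two contributions are $-3Jt^4\sin3q_-$ and $+Jt^4\sin3q_-$. Thus $\Psi$ contains the term $-8Jt^4\sin3q_-/\eta_i^4$. Since $\sin3q_-=4x^3-3x$, the rest of Eq. (30) follows.

## References

1. G. Blumberg *et al.*, Phys. Rev. B **53**, R11930 (1996).
2. T. P. Devereaux and R. Hackl, Rev. Mod. Phys. **79**, 175 (2007).
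3. P. A. Fleury and R. Loudon, Phys. Rev. **166**, 514 (1968).
4. B. S. Shastry and B. I. Shraiman, Phys. Rev. Lett. **65**, 1068 (1990).
5. R. W. Davies, S. R. Chinn and H. J. Zeiger, Phys. Rev. B **4**, 992 (1971).
6. C. M. Canali and S. M. Girvin, Phys. Rev. B **45**, 7127 (1992).
7. A. V. Chubukov and D. M. Frenkel, Phys. Rev. Lett. **74**, 3057 (1995); Phys. Rev. B **52**, 9760 (1995), cond-mat/9503010.
8. F. Schönfeld, A. P. Kampf and E. Müller-Hartmann, cond-mat/9605056.
9. D. K. Morr and A. V. Chubukov, Phys. Rev. B **56**, 9134 (1997), cond-mat/9705051.
10. T. Tohyama, H. Onodera, K. Tsutsui and S. Maekawa, Phys. Rev. Lett. **89**, 257405 (2002).
11. P. J. Freitas and R. R. P. Singh, cond-mat/0003248.
12. A. A. Katanin and A. P. Kampf, cond-mat/0212014.
13. Y. S. Liu, E. Viñas Boström, M. A. Sentef and S. Viola Kusminskiy, arXiv:2604.11931; S. Li, L. Zhao and C. Jia, arXiv:2609.09287.
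14. J. R. Schrieffer, X. G. Wen and S. C. Zhang, Phys. Rev. B **39**, 11663 (1989).
15. J. H. Mentink, K. Balzer and M. Eckstein, Nat. Commun. **6**, 6708 (2015).
16. W.-H. Ko, Z.-X. Liu, T.-K. Ng and P. A. Lee, Phys. Rev. B **81**, 024414 (2010), arXiv:0910.5468.
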